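\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{\textbf{Size reconstructibility from almost every partial deck}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The cards of a graph $G$ on $n$ vertices are its subgraphs $G-v$. Groenland, Guggiari and Scott proved that the number of edges of a large graph can be recovered after losing any $\frac1{20}\sqrt n$ cards, and asked whether a linear number may be lost. We show that this is so for every graph and most choices of the lost cards: the proportion of sets of $k$ cards whose loss leaves the number of edges undetermined is at most $8\exp(-c\sqrt{n/k})$. We also show that every graph on $n\geq4$ vertices has $\lfloor n/2\rfloor+2$ cards that determine its number of edges, which is best possible for even $n$, and that a linear number of arbitrary cards may be lost if the graph has linearly many distinct degrees.
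\end{abstract}

\section{Introduction}
All graphs considered here are finite and simple. A graph $G$ has \textit{order} $|V(G)|$ and \textit{size} $e(G)=|E(G)|$. Deleting a vertex $v$ and forgetting the labels gives the \textit{card} $G-v$, and the cards, counted with multiplicity, form the \textit{deck} $\D(G)$. The central question about decks goes back to Kelly and Ulam \cite{K57,U60}; see \cite{B91} for a survey.

\begin{conjecture}[Reconstruction Conjecture]
A graph with at least three vertices is determined up to isomorphism by its deck.
\end{conjecture}

When some cards are missing, even the size is hard to recover. For $Z\subseteq V(G)$, let $\D_Z(G)$ be the multiset $\{G-v:v\notin Z\}$. We say that a collection of cards of $G$ \textit{determines the size} if every graph whose deck contains that collection has $e(G)$ edges.

For graphs of sufficiently large order $n$, Myrvold \cite{M92} proved that any $n-1$ cards determine the size. Brown and Fenner \cite{BF18} reduced this to $n-2$, and Groenland, Guggiari and Scott \cite{GGS21} to $n-\frac1{20}\sqrt n$. In the other direction, Bowler, Brown and Fenner \cite{BBF10} found graphs of different sizes with about $2n/3$ common cards. The following question is asked in \cite{GGS21}.

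\begin{problem}\label{prob:linear}
Is there an $\varepsilon>0$ such that the size of every graph of order $n$ is determined by any $(1-\varepsilon)n$ of its cards?
\end{problem}

Groenland, Johnston, Kupavskii, Meeks, Scott and Tan \cite{GJKMST} showed that about $n/(4d+6)$ cards may be missing when the average degree is at most $d$. Ivanov \cite{I26} recently constructed non-isomorphic graphs with $(1-o(1))n$ common cards. His pairs have equal sizes, but they show that Problem \ref{prob:linear} cannot be solved by bounding the number of common cards of arbitrary pairs.

Our main result reaches the linear range for all graphs, at the cost of excluding a small proportion of the partial decks.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. Let $G$ be any graph of order $n$, let $1\leq k<n$, and let $Z$ be a uniformly random set of $k$ vertices. Then $\D_Z(G)$ determines the size with probability at least
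\[
1-8\exp\big(-c\sqrt{n/k}\,\big).
\]
\end{theorem}

Thus almost every set of $n-o(n)$ cards determines the size. Moreover, for each $\eta>0$ there is an $\varepsilon>0$ such that all but an $\eta$ proportion of the sets of $(1-\varepsilon)n$ cards do so. A linear number of missing cards is the most one can hope for: all cards of $K_{p,p}$ are isomorphic, and $K_{p+1,p-1}$, which has one edge fewer, has $p+1$ copies of the same card.

We will also consider the version in which the cards are chosen to help us, called the \textit{ally} problem by Myrvold \cite{M88}. Harary and Plantholt \cite{HP85} conjectured that a graph is always determined by some $n/2+2$ of its cards. We prove this bound for the size, and the example above shows that it is exact for even $n$.

\begin{theorem}\label{thm:ally}
Every graph of order $n\geq4$ has $\lfloor n/2\rfloor+2$ cards that determine the size.
\end{theorem}

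We do not solve Problem \ref{prob:linear} itself, where both the graph and the missing cards are arbitrary. Our method does solve it for a class of dense graphs.

\begin{theorem}\label{thm:distinct}
There is a constant $c>0$ such that, if a graph of order $n$ has at least $\gamma n$ distinct degrees and $1\leq k\leq c\gamma^6n$, then any $n-k$ of its cards determine the size.
\end{theorem}

It is also conjectured in \cite{GGS21} that small subgraphs can be counted when a bounded number of cards are missing. Theorem \ref{thm:main} allows us to count cliques from almost every set of $n-o(n)$ cards.

\begin{corollary}\label{cor:cliques}
For each $r\geq3$, there is a function $f_r$ of partial decks with the following property. For $G$, $k$ and $Z$ as in Theorem \ref{thm:main}, the value $f_r(\D_Z(G))$ is the number of $r$-cliques of $G$ with probability $1-O(k/n)$.
\end{corollary}

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. The other three results are proved in Section \ref{sec:further}, and Section \ref{sec:conclusion} discusses what remains open.

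\section{Size reconstruction from $n-k$ random cards}\label{sec:main}
After fixing notation in Section \ref{subsec:notation}, we describe the strategy in Section \ref{subsec:overview}. The main tool, Lemma \ref{lem:window}, is proved in Section \ref{subsec:prelim} and applied in Section \ref{subsec:proof}.

\subsection{Notation and definitions}\label{subsec:notation}
Fix a graph $G$ of order $n$ and a set $Z$ of $k$ vertices, and put $U=V(G)\setminus Z$. A \textit{rival} is a graph $H$ whose deck contains $\D_Z(G)$ and for which
\[
\alpha=e(G)-e(H)\geq1.
\]
Given a rival, fix an injection $v\mapsto v'$ from $U$ to $V(H)$ with $G-v\cong H-v'$. The vertices of $U$ and their images are \textit{matched}, and the other $k$ vertices of each graph are \textit{unmatched}. Comparing the sizes of the cards gives $d(v')=d(v)-\alpha$ for all $v\in U$.

For an integer $t$, let $d_t(\Gamma)$ be the number of vertices of degree $t$ in a graph $\Gamma$. For a vertex $x$ of $G$ or $H$, let $n_t(x)$ be its number of neighbours of degree $t$ in that graph. We compare the two degree sequences through
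\[
D(t)=\sum_{s<t}\big(d_s(H)-d_s(G)\big),
\]
so that $d_t(H)-d_t(G)=D(t+1)-D(t)$. Let $u_t$ and $u'_t$ be the numbers of unmatched vertices of degree less than $t$ in $G$ and $H$ respectively, and let
\[
a_t=|\{v\in U:t\leq d(v)<t+\alpha\}|.
\]
Intervals consist of integers unless stated otherwise. All constants implied by $O(\cdot)$ are absolute.

\subsection{Proof overview}\label{subsec:overview}
The matched degrees of a rival are those of $G$ shifted down by $\alpha$. In \cite{GGS21}, this shift is detected at a degree that occurs more than $\sqrt n$ times. We instead rule it out in a range of degrees that occur rarely, using the fact that adjacency is symmetric.

To see how, suppose that $\alpha=1$. Consider a range of degrees in which $D$ vanishes and all vertices are matched. Let $g(t,s)$ and $h(t,s)$ count the ordered pairs of adjacent vertices with degrees $(t,s)$ in $G$ and $H$. Comparing the degree sequences of common cards gives
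\[
h(t-1,s)=g(t,s)+d_t(G)\,\mathbf 1[t=s].
\]
If $g$ and $h$ were equal, then this relation and $g(t,s)=g(s,t)$ would give
\[
g(t,t)+d_t(G)=g(t,t-1)=g(t+1,t-1)=g(t+1,t)=g(t,t),
\]
so no vertex could have degree $t$. We cannot show that $g=h$, but averaging over the common cards shows that $g$ and $h$ nearly agree against smooth test functions. Lemma \ref{lem:window} is the resulting form of the argument.

We then look for a suitable range among the lowest degrees of $G$. Suppose that few vertices of low degree are unmatched. An induction, modelled on the rounding arguments in \cite{GGS21,GJKMST}, shows that $D$ vanishes at these degrees and that each of them occurs rarely. The low degrees therefore spread over a long range, part of which contains no unmatched vertex. Hence a rival can only exist if $Z$ contains many vertices of low degree, and this is unlikely for random $Z$.

\subsection{Preliminary results}\label{subsec:prelim}
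Taking complements commutes with deleting a vertex, which explains why we only consider graphs with fewer edges than $G$.

\begin{observation}\label{obs:complement}
The cards $\D_Z(G)$ determine the size if and only if neither $G$ nor $\overline G$ has a rival for the set $Z$.
\end{observation}

For the rest of this subsection, $H$ is a rival. The first identity below is a single-card version of the degree count used in \cite{GGS21}.

\begin{lemma}\label{lem:count}
For every $v\in U$ and every integer $t$,
\begin{equation}\label{eq:card}
n_t(v)-n_t(v')=D(t)-\mathbf 1[d(v)-\alpha<t\leq d(v)].
\end{equation}
Consequently, there are $r_t\in[0,kd_t(G)]$ and $r'_t\in[0,kd_t(H)]$ such that
\begin{equation}\label{eq:sum}
(n-k)D(t)=t\big(D(t)-D(t+1)\big)+a_t-r_t+r'_t,
\end{equation}
and we have
\begin{equation}\label{eq:crude}
-td_t(H)\leq(n-k)D(t)\leq td_t(G)+a_t.
\end{equation}
Furthermore,
\begin{equation}\label{eq:shift}
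a_t+u'_t=D(t)+u_t\qquad\text{and}\qquad d_t(G)\leq D(t)+u_{t+1}.
\end{equation}
\end{lemma}
\begin{proof}
The number of vertices of degree less than $t$ in $G-v$ is
\[
\sum_{s<t}d_s(G)-\mathbf 1[d(v)<t]+n_t(v).
\]
Equating this with the corresponding expression for $H-v'$ gives \eqref{eq:card}. Summing over $U$ yields
\[
(n-k)D(t)=\sum_{v\in U}n_t(v)-\sum_{v\in U}n_t(v')+a_t.
\]
The sum of $n_t(x)$ over all vertices of a graph $\Gamma$ is $td_t(\Gamma)$. This gives \eqref{eq:crude}, and also \eqref{eq:sum}, with $r_t$ and $r'_t$ the contributions of the unmatched vertices.

The matched vertices of $H$ of degree less than $t$ correspond to the matched vertices of $G$ of degree less than $t+\alpha$. This is the first part of \eqref{eq:shift}. The second follows because $d_t(G)\leq a_t+u_{t+1}-u_t$.
\end{proof}

The next bound is essentially Lemma 2.1 of \cite{GGS21}.

\begin{lemma}\label{lem:alpha}
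If $1\leq k\leq n/10$, then $\alpha\leq2k$.
\end{lemma}
\begin{proof}
We have $(n-k)\alpha=\sum_{v\in U}(d(v)-d(v'))\leq2\alpha+kn$, and $n-k-2\geq n/2$.
\end{proof}

We now come to the main lemma.

\begin{lemma}\label{lem:window}
There is a constant $C$ for which the following holds. Suppose that $1\leq k\leq n/10$. Let $t_1$ and $w$ be integers with $4\alpha\leq w\leq n$, and put $I=[t_1-3w,t_1+3w]$. Let $N$ be the total number of vertices of $G$ and $H$ with degree in $I$, and let $z$ be the number of these that are unmatched. Let $N_1$ be the number of $v\in U$ with $|d(v)-t_1|\leq w/4$. Then
\[
\alpha N_1\leq CN\left(\frac{\alpha}{w}+\frac N{w^2}+\frac{kN}n+z\right).
\]
\end{lemma}
\begin{proof}
Write $E$ for the expression in brackets. We may assume that $N_1\geq1$, so that $|s|=O(n)$ for all $s\in I$.

For $f:\mathbb Z^2\to\mathbb R$, set
\[
\nabla_1f(t,s)=f(t,s)-f(t-1,s),\qquad S_1f(t,s)=f(t+\alpha,s),
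\]
and define $\nabla_2$ and $S_2$ in the same way using the second argument. For a graph $\Gamma$, let $\Gamma[f]$ be the sum of $f(d_\Gamma(x),d_\Gamma(y))$ over all ordered pairs $(x,y)$ of adjacent vertices. Swapping the arguments of $f$ does not change $\Gamma[f]$. In particular, $\Gamma[f]=0$ if $f$ is antisymmetric.

Fix a smooth function $\theta_0:\mathbb R\to\mathbb R$ with $0\leq\theta_0\leq1$, such that $\theta_0(x)=1$ for $|x|\leq\frac12$ and $\theta_0(x)=0$ for $|x|\geq1$. Put $\theta(t)=\theta_0((t-t_1)/w)$ and
\[
\Psi_1(t,s)=(t-s)\theta(t)\theta(s),\qquad\Psi_2=w(\nabla_1+\nabla_2)\Psi_1.
\]
Both functions are antisymmetric, and their differences of order $i\leq3$ are $O(w^{1-i})$. For $j\in\{1,2\}$, define
\[
\psi_j=\Psi_j-S_2\Psi_j,\qquad\Phi_j=\tfrac12(S_1\Psi_j-S_2\Psi_j).
\]
Each of these is a sum of $O(\alpha)$ first differences of $\Psi_j$, so its differences of order $i\in\{0,1,2\}$ are $O(\alpha w^{-i})$. They vanish unless both arguments lie in $[t_1-w-\alpha,t_1+w+1]$. As $w\geq4\alpha$, all degrees that contribute to the sums below therefore lie in $I$.

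\begin{claim}\label{cl:D}
For $j\in\{1,2\}$ and every $t$, we have $\sum_s\psi_j(t,s)D(s)=O(\alpha E)$.
\end{claim}
\begin{claimproof}
Let $\varphi(s)=\psi_j(t,s)$, and write $\langle\varphi,D\rangle=\sum_s\varphi(s)D(s)$. Define an operator $L$ by
\[
L\varphi(s)=\frac{(s-1)\big(\varphi(s)-\varphi(s-1)\big)}{n-k-1}.
\]
Multiply \eqref{eq:sum}, taken at $s$, by $\varphi(s)$ and sum by parts. Over the relevant range, the terms $a_s+r_s+r'_s$ add up to at most $(\alpha+k)N$, which is $O(kN)$ by Lemma \ref{lem:alpha}. We obtain
\[
\langle\varphi,D\rangle=\langle L\varphi,D\rangle+O\big(\|\varphi\|_\infty kN/n\big),
\]
and the same holds with $L\varphi$ in place of $\varphi$. Since $w\leq n$, we have $\|L\varphi\|_\infty=O(\alpha/w)$ and $\|L^2\varphi\|_\infty=O(\alpha/w^2)$. Finally, \eqref{eq:card} for any one $v\in U$ gives $\sum_{s\in I}|D(s)|\leq N+\alpha$. Hence
\[
\langle\varphi,D\rangle=O\big(\alpha(N+\alpha)/w^2+\alpha kN/n\big)=O(\alpha E).\qedhere
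\]
\end{claimproof}

\begin{claim}\label{cl:symmetry}
For $j\in\{1,2\}$,
\[
H[\Phi_j]-G[\Phi_j]=\sum_{v\in U}\sum_{i=0}^{\alpha-1}\psi_j\big(d(v),d(v)-i\big)+O(\alpha NE).
\]
\end{claim}
\begin{claimproof}
Take \eqref{eq:card} at $s$, multiply by $-\psi_j(d(v),s)$, and sum over $s$ and over $v\in U$. At most $N$ vertices $v$ contribute. By Claim \ref{cl:D}, the right-hand side is the double sum in the statement plus $O(\alpha NE)$. The left-hand side is
\[
H[S_1\psi_j]-G[\psi_j]+O(\alpha zN),
\]
where the error accounts for the unmatched vertices.

Since $\Psi_j$ and $S_1S_2\Psi_j$ are antisymmetric, $H[S_1\psi_j]=H[S_1\Psi_j]$ and $G[\psi_j]=-G[S_2\Psi_j]$. Swapping the arguments of $S_2\Psi_j$ gives $-S_1\Psi_j$, so every graph $\Gamma$ satisfies $\Gamma[S_1\Psi_j]=-\Gamma[S_2\Psi_j]=\Gamma[\Phi_j]$. The claim follows.
\end{claimproof}

\begin{claim}\label{cl:average}
$H[\Phi_1]-G[\Phi_1]=O(\alpha NE)$.
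\end{claim}
\begin{claimproof}
Let $\Gamma\in\{G,H\}$. Consider adjacent vertices $x,y$ of $\Gamma$ with $c(x,y)$ common neighbours. Their total contribution to $\sum_{v\in V(\Gamma)}(\Gamma-v)[\Phi_1]$, as an ordered pair, is
\[
(n-2)\Phi_1-(d(x)-1)\nabla_1\Phi_1-(d(y)-1)\nabla_2\Phi_1+c(x,y)\nabla_1\nabla_2\Phi_1,
\]
evaluated at $(d(x),d(y))$. At most $N^2$ pairs contribute. Replacing $d(x)-1$ and $d(y)-1$ by $t_1$ changes each contribution by $O(\alpha)$, and the last term is $O(n\alpha/w^2)$. As $\Phi_2=w(\nabla_1+\nabla_2)\Phi_1$, we find
\[
\sum_{v\in V(\Gamma)}(\Gamma-v)[\Phi_1]=(n-2)\Gamma[\Phi_1]-\frac{t_1}w\Gamma[\Phi_2]+O\Big(\alpha N^2+\frac{n\alpha N^2}{w^2}\Big).
\]
Each of the $k$ unmatched vertices contributes $\Gamma[\Phi_1]+O(\alpha N^2)$ to the left-hand side, while the matched vertices contribute equally for $G$ and $H$. Therefore
\[
(n-k-2)\big(H[\Phi_1]-G[\Phi_1]\big)=\frac{t_1}w\big(H[\Phi_2]-G[\Phi_2]\big)+O(n\alpha NE).
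\]
By Claim \ref{cl:symmetry}, $H[\Phi_2]-G[\Phi_2]=O(\alpha^2N+\alpha NE)$. Since $|t_1|=O(n)$ and $\alpha/w\leq E$, the whole right-hand side is $O(n\alpha NE)$.
\end{claimproof}

For $0\leq i<\alpha$, we have
\[
\psi_1(t,t-i)=\theta(t)\big(i\,\theta(t-i)+(\alpha-i)\,\theta(t-i+\alpha)\big).
\]
This is non-negative, and it equals $\alpha$ when $|t-t_1|\leq w/4$. So the double sum in Claim \ref{cl:symmetry} with $j=1$ is at least $\alpha^2N_1$. Claim \ref{cl:average} now gives $\alpha^2N_1=O(\alpha NE)$, as required.
\end{proof}

\subsection{Proof of main result}\label{subsec:proof}
Let $K$ be a multiple of $4$ with $K\geq400$ and $K>2112\,C$, where $C$ is the constant from Lemma \ref{lem:window}. We deduce Theorem \ref{thm:main} from the following deterministic statement.

\begin{proposition}\label{prop:keys}
Let $k$ and $M$ be positive integers with $n\geq K^2kM^2$, and put $R=60KM^3$. Let $t_0$ be the $R$th smallest term of the degree sequence of $G$, or $t_0=n+2$ if $R>n$. Let $B$ be the set of vertices of degree $t_0$. Suppose that $Z$ contains
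\begin{itemize}
\item[(i)] at most $M$ vertices of degree less than $t_0$, and
\item[(ii)] at most $\max\{M,|B|/2\}$ vertices of $B$.
\end{itemize}
Then $G$ has no rival.
\end{proposition}
\begin{proof}
Suppose that $H$ is a rival. By (i), $u_t\leq M$ for all $t\leq t_0$.

\begin{claim}\label{cl:zero}
We have $D(t)=0$ for all $t\leq t_0-2$. Moreover, $D(t_0-1)\leq0$ and $D(t_0)\leq\frac12u_{t_0+1}$.
\end{claim}
\begin{claimproof}
Clearly $D(t)=0$ for $t\leq0$. Put $T=4kM$, and first consider $0\leq t\leq2T$. By \eqref{eq:crude} and \eqref{eq:shift}, we have $(n-k)D(t)\leq(t+1)(D(t)+u_{t+1})$, so
\begin{equation}\label{eq:sparse}
D(t)\leq\frac{t+1}{n-k-t-1}\,u_{t+1}\leq\frac{u_{t+1}}{2M}.
\end{equation}
As $D(t)$ is an integer, $D(t)\leq0$ for $t\leq\min\{t_0-1,2T\}$. If $0\leq t\leq\min\{t_0-2,2T-1\}$, then \eqref{eq:shift} gives
\[
d_t(H)=d_t(G)+D(t+1)-D(t)\leq u_{t+1}\leq M.
\]
By \eqref{eq:crude}, $D(t)\geq-2TM/(n-k)>-1$, and so $D(t)=0$. Together with \eqref{eq:sparse}, this proves the claim when $t_0\leq T+2$.

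Otherwise $D(T)=0$, and we continue by induction. Suppose that $T\leq t<t_0$ and $D(t)=0$. Then $a_t\leq M$ and $d_t(G)\leq M$ by \eqref{eq:shift}, and $d_t(H)=d_t(G)+D(t+1)$. Equation \eqref{eq:sum} becomes $tD(t+1)=a_t-r_t+r'_t$, whence
\[
-kM\leq tD(t+1)\leq M+kM+kD(t+1).
\]
As $t\geq4kM$, this forces $D(t+1)=0$. Thus $D(t)=0$ for all $t\leq t_0$.
\end{claimproof}

If $R>n$, then Claim \ref{cl:zero} shows that $G$ and $H$ have the same degree sequence, contradicting $\alpha\geq1$. So assume that $R\leq n$. Put $t^*=t_0-3$, and call a vertex of $G$ or $H$ \textit{low} if its degree is at most $t^*$. By Claim \ref{cl:zero} and \eqref{eq:shift},
\begin{equation}\label{eq:low}
d_t(G)=d_t(H)\quad\text{and}\quad a_t\leq M\qquad\text{for all }t\leq t^*,
\end{equation}
and each graph has at most $M$ unmatched low vertices.

\begin{claim}\label{cl:many}
The graph $G$ has at least $R-8M$ low vertices.
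\end{claim}
\begin{claimproof}
By \eqref{eq:shift} and Claim \ref{cl:zero}, each of the degrees $t_0-2$ and $t_0-1$ occurs at most $M$ times in $G$. Using (ii) as well, we get
\[
|B|\leq\tfrac32u_{t_0+1}\leq\tfrac32\big(M+\max\{M,|B|/2\}\big),
\]
so $|B|\leq6M$. At least $R$ vertices have degree at most $t_0$.
\end{claimproof}

Set $w=K\max\{\alpha,M\}$. Then $w/\alpha\leq KM$, and $4\alpha\leq w\leq n$ by Lemma \ref{lem:alpha}.

\begin{claim}\label{cl:clean}
There is a degree $t_1$ of $G$ such that $I=[t_1-3w,t_1+3w]$ has no element greater than $t^*$, and every vertex of $G$ or $H$ with degree in $I$ is matched.
\end{claim}
\begin{claimproof}
It suffices to find a low vertex of $G$ whose degree is more than $3w$ away from $t^*$ and from the degree of every unmatched low vertex. This excludes at most $2M+1\leq3M$ intervals of degrees. Each can be covered by at most $8w/\alpha\leq8KM$ blocks of $\alpha$ consecutive integers. By \eqref{eq:low} and (i), a block contains the degrees of at most $2M$ low vertices of $G$. So at most $48KM^3<R-8M$ low vertices are excluded, and Claim \ref{cl:many} applies.
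\end{claimproof}

We apply Lemma \ref{lem:window} to this interval, for which $z=0$. Whenever $t$ and $t-\alpha$ lie in $I$, the matching and \eqref{eq:low} give
\[
d_t(G)=d_{t-\alpha}(H)=d_{t-\alpha}(G).
\]
So every block of $\alpha$ consecutive integers in $I$ contains the degrees of the same number $m$ of vertices of $G$, and the same holds for $H$. We have $m\geq1$ since $t_1$ is a degree, and $m\leq M$ by \eqref{eq:low}. It follows that
\[
\frac{wm}{4\alpha}\leq N_1\leq N\leq\frac{16wm}\alpha\leq16KM^2.
\]
In particular, $N\leq64N_1$. Also $\alpha/w\leq1/K$, $N/w^2\leq16/K$ and $kN/n\leq16/K$. Lemma \ref{lem:window} therefore gives $\alpha\leq64C\cdot33/K<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=\lfloor K^{-1}\sqrt{n/k}\rfloor$. We show that the probability of failure is at most $4\cdot2^{-M}$, which gives the theorem with $c=(\ln2)/K$. We may assume that $M\geq1$.

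For a fixed set $X$ of vertices and an integer $j\geq1$,
\[
\mathbb P(|Z\cap X|\geq j)\leq\binom{|X|}j\Big(\frac kn\Big)^j\leq\Big(\frac{e|X|k}{jn}\Big)^j.
\]
Fewer than $R$ vertices have degree less than $t_0$, and $eRk/(Mn)\leq60e/K\leq\frac12$. So condition (i) of Proposition \ref{prop:keys} fails with probability at most $2^{-M}$. For condition (ii), take $X=B$ and let $j$ be the least integer greater than $\max\{M,|B|/2\}$. The probability of failure is at most $(2ek/n)^j\leq2^{-M}$.

The same bounds hold for $\overline G$. Outside these four events, neither $G$ nor $\overline G$ has a rival, and we are done by Observation \ref{obs:complement}.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Choosing the cards}
Let $\delta$ be the minimum degree of $G$, and now let $B$ be the set of vertices of degree $\delta$. We write $N[v]$ for the closed neighbourhood of $v$. The use of extreme degrees in this subsection and in Section \ref{subsec:cliques} is in the spirit of Manvel's proof \cite{M76} that the size is determined by the set of distinct cards.

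\begin{lemma}\label{lem:extreme}
Suppose that $|U|\geq2$ and $U\cap B\neq\emptyset$. If $G$ has a rival, then $\delta\leq k+1$, and $|U\cap B|\leq|N[v]\cap B|$ for every $v\in U$.
\end{lemma}
\begin{proof}
Every card of $G$ has minimum degree at least $\delta-1$. For $x\in U\cap B$, the vertex $x'$ has degree $\delta-\alpha$ and appears on every common card other than its own. Hence $\alpha=1$ and $x'$ has no matched neighbour, so $\delta-1\leq k$.

Now let $v\in U$. The vertices $x'$ with $x\in(U\cap B)\setminus\{v\}$ all have degree $\delta-1$ in $H-v'$. The vertices of degree $\delta-1$ in $G-v$ are exactly the neighbours of $v$ in $B$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ally}]
Put $h=\lceil n/2\rceil$. If $|U|=\lfloor n/2\rfloor+2$, then $k+2=h$. Say that a set $U$ is \textit{good for $G$} if it meets $B$, and either $\delta+1>h$ or $|U\cap B|>|N[v]\cap B|$ for some $v\in U$. This property is preserved by enlarging $U$. By Lemma \ref{lem:extreme} and Observation \ref{obs:complement}, it suffices to find a set of at most $\lfloor n/2\rfloor+2$ vertices that is good for both $G$ and $\overline G$.

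If $G$ is regular, then any set of $\lfloor n/2\rfloor+2>h$ vertices will do. Otherwise, let $\overline\delta$ be the minimum degree of $\overline G$ and let $\overline B$ be the set of vertices attaining it. Then $B$ and $\overline B$ are disjoint, and $(\delta+1)+(\overline\delta+1)\leq n$. Put $\ell=n-|B|-|\overline B|$.

We first choose vertices to make $U$ good for $G$. If $\delta+1>h$, choose one vertex of $B$. If not, let $\mu$ be the minimum of $|N[v]\cap B|$ over all $v\in V(G)$. The average of this quantity is $(\delta+1)|B|/n<|B|$, so we can choose $\mu+1$ vertices of $B$. We also choose a vertex $v_0$ attaining the minimum, taken from $B\cup\overline B$ if possible. Make the corresponding choices for $\overline G$, with $\overline v_0$ in the role of $v_0$.

If $v_0\in B$, then $\mu\geq1$, and at least two vertices of $B$ are chosen. We may therefore include among the chosen vertices of $B$ whichever of $v_0,\overline v_0$ lie in $B$, and similarly for $\overline B$. So $v_0$ costs an additional vertex only if no vertex of $B\cup\overline B$ attains the minimum. In that case, averaging gives $\mu+1-\ell/n\leq(\delta+1)|B|/n$.

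In all cases, the choices for $G$ cost at most $h|B|/n+1+\ell/n$ vertices, and the inequality is strict unless $\delta+1=h$. Adding the cost for $\overline G$, we obtain
\[
|U|\leq\frac{h(n-\ell)}n+2+\frac{2\ell}n\leq h+2,
\]
since $h\geq2$. This proves the theorem for even $n$. For odd $n$, we cannot have both $\delta+1=h$ and $\overline\delta+1=h$, so $|U|\leq h+1=\lfloor n/2\rfloor+2$.
\end{proof}

\subsection{Graphs with many distinct degrees}
\begin{proof}[Proof of Theorem \ref{thm:distinct}]
The hypothesis also holds for $\overline G$, so it is enough to show that $G$ has no rival. Suppose that it has one. Let $A$ be a large constant, let $c$ be small in terms of $A$, and put $w=4\lceil A\alpha/\gamma^3\rceil$. By Lemma \ref{lem:alpha}, we have $4\alpha\leq w\leq n$.

For an integer $t$, let $X(t)$ be the number of distinct degrees of vertices of $U$ that are within $w/4$ of $t$. The vertices of $U$ have at least $\gamma n/2$ distinct degrees, so $\sum_tX(t)\geq\gamma nw/4$. Also $X(t)\leq w$, and $X(t)$ is non-zero for at most $2n$ values of $t$. Hence $X(t)\geq\gamma w/16$ for at least $\gamma n/8$ values of $t$.

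Let $N(t)$ and $z(t)$ be the quantities in Lemma \ref{lem:window} for $t_1=t$. Then $\sum_tN(t)\leq14nw$ and $\sum_tz(t)\leq14kw$. By Markov's inequality, some choice of $t_1$ satisfies
\[
N_1\geq\frac{\gamma w}{16},\qquad N\leq\frac{500w}\gamma,\qquad z\leq\frac{500kw}{\gamma n}.
\]
Lemma \ref{lem:window} then gives
\[
\alpha\gamma^2=O\Big(\frac\alpha w+\frac1{\gamma w}+\frac{kw}{\gamma n}\Big)=\alpha\gamma^2\cdot O\Big(\frac1A+Ac\Big),
\]
which is false for our choice of $A$ and $c$.
\end{proof}

\subsection{Counting cliques}\label{subsec:cliques}
\begin{proof}[Proof of Corollary \ref{cor:cliques}]
For each graph $\Gamma$, taken up to isomorphism, we fix at most two \textit{key cards}. If $\Gamma$ has a vertex $a$ adjacent to all others, its key card is $\Gamma-a$. Otherwise, choose a vertex $a$ that lies in the largest number $\mu(\Gamma)$ of $r$-cliques, and a vertex $b\neq a$ not adjacent to $a$. The key cards are then $\Gamma-a$ and $\Gamma-b$.

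Call $\Gamma$ a \textit{candidate} for a partial deck $\mathcal C$ if $\mathcal C\subseteq\D(\Gamma)$ and every key card of $\Gamma$ appears in $\mathcal C$. Let $f_r(\mathcal C)$ be the number of $r$-cliques in some candidate, or $0$ if there is none.

By Theorem \ref{thm:main}, with probability $1-O(k/n)$ the cards $\D_Z(G)$ determine the size and $G$ is a candidate. We show that any two candidates $\Gamma_1,\Gamma_2$ then have equally many $r$-cliques.

Suppose first that one of them has a vertex of degree $n-1$. Its key card is a card of the other. As the sizes agree, the deleted vertex has degree $n-1$ in both graphs, and so $\Gamma_1\cong\Gamma_2$.

In the remaining case, suppose that $\Gamma_2$ has more $r$-cliques than $\Gamma_1$. The first key card of $\Gamma_1$ is a card of $\Gamma_2$, and comparing the numbers of deleted cliques shows that $\mu(\Gamma_2)>\mu(\Gamma_1)$. But the second key card of $\Gamma_2$ contains a vertex in $\mu(\Gamma_2)$ cliques of order $r$, and this card is a subgraph of $\Gamma_1$. This is a contradiction.
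\end{proof}

Note that the corollary is weaker in form than Theorem \ref{thm:main}, as it says nothing about graphs that contain the given cards but are not candidates. By complementation, it applies to independent sets as well. The numbers of edges, triangles and independent triples together determine the counts of all subgraphs on three vertices.

\section{Conclusion}\label{sec:conclusion}
For every graph, a linear number of cards can be lost without affecting the size, provided that the lost cards are typical. With well-chosen cards, the exact threshold for even $n$ is $n/2+2$. When the lost cards are arbitrary, Problem \ref{prob:linear} remains open.

Our results restrict what a counterexample could look like. If $k/n$ is small and the size is not determined, then Proposition \ref{prop:keys} shows that many of the cards with the most edges, or many of those with the fewest, must be missing. The obstacle to going further lies in the terms $kN/n$ and $z$ of Lemma \ref{lem:window}: when $k$ is linear and each degree occurs many times, the unmatched vertices can mask the effect that the lemma detects. The same obstacle prevents our bound on the failure probability from tending to zero when $k/n$ is fixed. This suggests an intermediate question.

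\begin{problem}
Is there an $\varepsilon>0$ such that, uniformly over graphs of order $n$, a random set of $\lceil(1-\varepsilon)n\rceil$ cards determines the size with probability tending to $1$ as $n\to\infty$?
\end{problem}

The proof of Corollary \ref{cor:cliques} relies on the fact that two non-adjacent vertices never lie in a common clique. Other subgraphs seem to need a different idea.

\begin{problem}
Fix a graph $F$. Can the number of copies of $F$ in any graph be computed from almost every set of $n-o(n)$ of its cards?
\end{problem}

\end{document}
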